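\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Spaces of homomorphisms of Leavitt path algebras]{The homotopy type of spaces of homomorphisms of Leavitt path algebras}
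\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the polynomial homotopy type of the space of unital homomorphisms from a simple Leavitt path algebra to a $K_0$-regular purely infinite simple algebra. This is an algebraic counterpart of Dadarlat's theorem on Kirchberg algebras. It rests on a stability theorem: the unit group of any purely infinite simple algebra computes all of its Karoubi--Villamayor $K$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\ell$. The unital homomorphisms between two $\ell$-algebras $A$ and $R$ are the vertices of a simplicial set, whose $q$-simplices are the unital homomorphisms from $A$ to
\[
R^{\Delta^q}=R[t_0,\dots,t_q]/(t_0+\dots+t_q-1).
\]
Its connected components are the polynomial homotopy classes of homomorphisms, and its higher homotopy groups classify families of homomorphisms \cite{rc}. For a unital Kirchberg $C^*$-algebra, Dadarlat \cite{dad} expressed the homotopy groups of the analogous space of endomorphisms, and of the automorphism group, in terms of $KK$-theory. We are concerned with the following algebraic version of that question.

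\begin{prob}\label{prob}
Let $L(E)$ be a unital Leavitt path algebra and $R$ a unital purely infinite simple algebra. Is the homotopy type of the space of unital homomorphisms $L(E)\to R$ given by $K$-theory?
\end{prob}

Earlier work concerns connected components. Suppose that $E$ is finite, $L(E)$ is simple and $R$ is $K_1$-regular. Corti\~nas and Montero \cite{cm2} identified the bivariant $K$-group $kk(L(E),R)$ with the set of nonzero homomorphisms $L(E)\to R$ modulo homotopies with values in $M_2R$. Corti\~nas \cite{cor} extended this to algebras with involution. Arnone \cite{arn} classified graded homomorphisms between the algebras of primitive graphs up to homotopy and conjugation. We know of no previous computation of the higher homotopy groups.

Our main theorem answers Problem \ref{prob} for every $K_0$-regular target, and so for every unital purely infinite simple Leavitt path algebra as target. Write $\Map(L(E),R)$ for the simplicial set of those unital homomorphisms which send no vertex to zero. If $L(E)$ is simple, these are all the unital homomorphisms. Let $A_E$ and $I$ be the adjacency matrix and the identity matrix of $E$, each restricted to the rows indexed by regular vertices, and put
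\begin{equation}\label{def:M}
M_E=\begin{pmatrix} A_E-I\\ 1\ \cdots\ 1\end{pmatrix}.
\end{equation}
Let $\bK(R)$ be the infinite loop space of Weibel's homotopy $K$-theory spectrum $KH(R)$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $E$ be a countable graph with finitely many vertices, and let $R$ be a $K_0$-regular, unital, purely infinite simple algebra. Then $\Map(L(E),R)$ is a Kan complex, weakly equivalent to the homotopy fibre over $(0,[R])$ of
\[
M_E\colon \bK(R)^{E^0}\longrightarrow \bK(R)^{\reg(E)}\times \bK(R).
\]
\end{thm}

All homotopy groups can therefore be read off from the Smith normal form of $M_E$ (Corollary \ref{coro:groups}). In degree zero the theorem classifies homomorphisms up to homotopy itself, with no conjugation and no passage to matrices. Over the complex numbers, polynomial families recover the analytic answer whenever $K_0$ is finite.

\begin{thm}[Corollary \ref{coro:complex}]
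Let $\ell=\C$, and let $E$ be a finite graph such that $L(E)$ is purely infinite simple and $\det(I-A_E)\neq0$. Then, for every base point,
\[
\pi_n\Map(L(E),L(E))\cong\pi_n\Aut(C^*(E))\qquad(n\geq1).
\]
\end{thm}

The obstacle to Theorem \ref{thm:intro} is that homomorphisms into $R$ involve only the unit groups of corners of $R$, whereas $K$-theory involves matrices of all sizes. Ara, Goodearl and Pardo \cite{agp} showed that $K_1(R)$ is the abelianization of $R^\times$. Corti\~nas and Montero \cite[Proposition 2.8]{cm2} showed that the Karoubi--Villamayor group $KV_1(R)$ is the group of polynomial components of $R^\times$. We extend the latter result to all degrees, with no regularity assumption.

\begin{thm}[Theorem \ref{thm:stability}]\label{thm:intro-stab}
If $R$ is a unital purely infinite simple algebra, then $GL_1(R^\Delta)\to GL(R^\Delta)$ is a weak equivalence. Thus $\pi_nGL_1(R^\Delta)=KV_{n+1}(R)$ for all $n\geq0$.
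\end{thm}

The corresponding theorem for $C^*$-algebras is due to Zhang \cite{zhang}. As in Kuiper's theorem \cite{kuiper}, one must find room for a constant isometry beside a whole family of isometries. Approximation arguments are not available for polynomial families, and we replace them by an exact general position statement, Proposition \ref{prop:general}. That statement also gives cancellation for nonzero projective modules over polynomial extensions of $R$ (Theorem \ref{thm:cancel}).

The same method describes the space of graded homomorphisms into the Leavitt path algebra of a primitive graph (Theorem \ref{thm:graded}). Our results are about homomorphisms. The part of Dadarlat's theorem which compares automorphisms with endomorphisms has no graded algebraic analogue (Example \ref{ex:aut}), and we do not decide whether it has an ungraded one.

General position and cancellation are treated in Section \ref{sec:general}, and stability in Section \ref{sec:stability}. The main theorem is proved in Section \ref{sec:main}.

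\section{Preliminaries}

Algebras are unital $\ell$-algebras and homomorphisms are unital. By a \emph{projective module} we mean a finitely generated projective right module.

\subsection{Purely infinite simple algebras}

An algebra $R\neq0$ is \emph{purely infinite simple} if it is not a division ring and for every $a\neq0$ there are $x,y\in R$ with $xay=1$. Such an algebra contains, for every $m\geq 1$, elements satisfying
\begin{equation}\label{eq:isom}
s_i^*s_j=\delta_{i,j}\qquad(1\leq i,j\leq m);
\end{equation}
see \cite[Proposition 1.5 and Theorem 1.6]{agp}. The star is only a notation, and no involution is assumed. The centre of $R$ is a field, which we denote by $Z$.

\subsection{Leavitt path algebras and their homomorphisms}\label{subsec:lpa}

A graph $E=(E^0,E^1,r,s)$ will have a finite nonempty set of vertices and a countable set of edges. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and an \emph{infinite emitter} if it emits infinitely many. The set of regular vertices is $\reg(E)$.

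We use the Leavitt path algebra $L(E)$ \cite{aas} only through its universal property. A homomorphism $L(E)\to S$ consists of the following data:
\begin{enumerate}[(H1)]
\item orthogonal idempotents $p_v\in S$, for $v\in E^0$, with sum $1$;
\item for each regular vertex $v$, an isomorphism $\bigoplus_{s(e)=v}p_{r(e)}S\to p_vS$;
\item for each infinite emitter $v$ and each $e\in s^{-1}(v)$, maps $y_e\colon p_{r(e)}S\to p_vS$ and $x_e\colon p_vS\to p_{r(e)}S$, such that $x_ey_e=1$ and $x_ey_f=0$ for $e\neq f$.
\end{enumerate}
The maps in (H2) and (H3) are given by left multiplication by the images of the edges and the ghost edges. We write $L_m$ for the algebra of the graph with one vertex and $m\leq\infty$ loops.

\subsection{Simplicial rings and groups}\label{subsec:simplicial}

The algebras $R^{\Delta^q}$ form a simplicial algebra $R^\Delta$. For a simplicial set $X$, let $R^X$ be the algebra of simplicial maps $X\to R^\Delta$. If $X$ is finite and $k$ is a central subfield of $R$, then $R^X=R\otimes_kk^X$, because tensoring over a field preserves finite limits. There is a homomorphism $R^X[\tau]\to R^{X\times\Delta^1}$ sending $\tau$ to the coordinate of $\Delta^1$. In this way, a polynomial homotopy between matrices over $R^X$ gives a simplicial homotopy.

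For projective $R$-modules $P$ and $Q$, let $\Iso(P,Q)$ be the simplicial set of isomorphisms $P\otimes_RR^\Delta\to Q\otimes_RR^\Delta$. We write $G(P)$ for the simplicial group $\Iso(P,P)$.

We shall use the following standard facts \cite[Chapters I and V]{gj}. A simplicial group $G$ and its homogeneous spaces are Kan complexes, and equivariant maps between homogeneous spaces are Kan fibrations. If $G$ acts freely on a Kan complex $T$, then $T/G$ is a Kan complex, weakly equivalent to the Borel construction $T_{hG}$. Finally, given a subgroup $\Gamma'\subset\Gamma$ and a homomorphism $G\to\Gamma$, there is a weak equivalence
\begin{equation}\label{eq:borel}
(\Gamma'\backslash\Gamma)_{hG}\simeq BG\times^h_{B\Gamma}B\Gamma',
\end{equation}
where the right hand side is the homotopy pullback.

\subsection{Homotopy $K$-theory}\label{subsec:kh}

The spectrum $KH(R)$ is the realization of the simplicial spectrum $K(R^\Delta)$ \cite{kh}. The classifying space of the automorphism group of a projective module maps naturally to $K$-theory. Applying this over $R^\Delta$, we obtain for each projective $R$-module $P$ a map
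\[
c_P\colon BG(P)\longrightarrow\bK(R)_{[P]}
\]
to the component of $[P]$. Up to homotopy, these maps are compatible with isomorphisms of modules, and they take direct sums to the addition of $\bK(R)$.

An algebra $R$ is \emph{$K_0$-regular} if $K_0(R)\to K_0(R^{\Delta^q})$ is bijective for all $q$. In that case $K_0(R)=KH_0(R)$, and the maps $c_{R^m}$ induce isomorphisms
\begin{equation}\label{eq:kv}
KV_n(R):=\pi_nBGL(R^\Delta)\overset{\sim}{\longrightarrow} KH_n(R)\qquad(n\geq1);
\end{equation}
see \cite[Proposition 1.5]{kh}. We write $KH_n(R;\Z/d)$ for the $n$-th homotopy group of the cofibre $KH(R)/d$ of multiplication by $d$.

If $E$ is finite, then $L(E)$ is $K$-regular and there is a cofibre sequence \cite{abc}
\begin{equation}\label{eq:abc}
K(\ell)^{\reg(E)}\xrightarrow{\ (I-A_E)^t\ }K(\ell)^{E^0}\longrightarrow KH(L(E)).
\end{equation}
The algebra of a graph with infinite emitters is a filtered colimit of algebras of finite graphs \cite[Section 1.6]{aas}, so it is $K$-regular as well.

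\section{General position and cancellation}\label{sec:general}

In this section $R$ is purely infinite simple, with centre $Z$.

\subsection{Separating linearly independent elements}

\begin{lem}\label{lem:kill}
For each finite set $F\subset R$ there are a right invertible element $x$ and a left invertible element $y$ such that $xFy=0$.
\end{lem}
\begin{proof}
We use induction on $F$, starting with $x=y=1$ for the empty set. Let $b\in F$, and suppose that $x$ and $y$ work for $F\setminus\{b\}$. If $xby\neq0$, choose $x',y'$ with $x'xbyy'=1$. Then $x'$ is right invertible and $y'$ is left invertible. By \eqref{eq:isom}, the elements $s_1^*x'x$ and $yy's_2$ work for $F$.
\end{proof}

\begin{lem}\label{lem:two}
If $c\in R\setminus Z$, there are $w,y\in R$ with $wy=0$ and $wcy=1$.
\end{lem}
\begin{proof}
Suppose that $(1-e)ce=0$ for every idempotent $e$. Applying this to $e$ and to $1-e$, we see that $c$ commutes with every idempotent. Fix an idempotent $e\neq0,1$, such as $s_1s_1^*$, and put $f=1-e$. The elements of $eRf$ and $fRe$ are differences of idempotents, so they commute with $c$. By simplicity, $eRe=eRfRe$ and $fRf=fReRf$. Hence $c$ is central, a contradiction.

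Thus $(1-e)ce\neq0$ for some idempotent $e$. Choose $x_0,y_0$ with $x_0(1-e)cey_0=1$, and put $w=x_0(1-e)$ and $y=ey_0$.
\end{proof}

The next result is akin to Amitsur's lemma on linearly independent operators \cite{amitsur}. Pure infiniteness turns independence into split injectivity.

\begin{prop}\label{prop:general}
If $a_1,\dots,a_m\in R$ are linearly independent over $Z$, then there are $x_1,\dots,x_m,y\in R$ such that $x_ia_jy=\delta_{i,j}$.
\end{prop}
\begin{proof}
The assertion is that the row $(a_1y,\dots,a_my)$ has a left inverse for some $y$. It therefore suffices to make the matrix $(x_ia_jy)$ triangular with ones on the diagonal. For the same reason, we may subtract from $a_m$ any $Z$-linear combination of the other $a_i$.

The case $m=1$ holds by definition. For the inductive step, suppose that $x_ia_jy=\delta_{i,j}$ for $i,j<m$, and put
\[
c_i=x_ia_my\quad(i<m),\qquad p=1-\sum_{i<m}a_iyx_i,\qquad b=pa_my=a_my-\sum_{i<m}a_iyc_i.
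\]
Note that $pa_jy=0$ for $j<m$.

Suppose first that $b\neq0$, or that some $c_k$ is not central. Then there are $x_m,y'\in R$ with
\begin{equation}\label{eq:lastrow}
x_ma_jyy'=0\quad(j<m),\qquad x_ma_myy'=1.
\end{equation}
Indeed, if $b\neq 0$, choose $x',y'$ with $x'by'=1$ and put $x_m=x'p$. If $c_k\notin Z$, use Lemma \ref{lem:two} to choose $w,y'$ with $wy'=0$ and $wc_ky'=1$, and put $x_m=wx_k$. By \eqref{eq:lastrow}, $y'$ has a left inverse $z$, and $zx_ia_jyy'=\delta_{i,j}$ for $i,j<m$. So the elements $zx_1,\dots,zx_{m-1},x_m$ and $yy'$ give a triangular matrix as required.

In the remaining case, $b=0$ and all the $c_i$ are central. After replacing $a_m$ by the nonzero element $a_m-\sum c_ia_i$, we have $a_my=0$. Choose $x',y_1$ with $x'a_my_1=1$. By Lemma \ref{lem:kill} there are $g,g',h,h'\in R$ with $gg'=1$, $h'h=1$ and
\[
g\,(x_ia_jy_1)\,h=0\qquad(i<m,\ j\leq m).
\]
Put $y''=yg'+y_1h$. Then $gx_ia_jy''=\delta_{i,j}$ for $i<m$ and $j\leq m$, while $h'x'a_my''=1$. This is again a triangular matrix with ones on the diagonal.
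\end{proof}

\subsection{Projective modules in families}

Let $C$ be a commutative $Z$-algebra and $a$ a matrix over $R\otimes_ZC$. Expand the entries of $a$ in a $Z$-basis of $R$. The coefficients generate a finitely generated ideal $J(a)\subset C$, which we call the \emph{content} of $a$. It does not depend on the basis, it is compatible with change of the ring $C$, and it satisfies $J(ab)\subset J(a)J(b)$.

\begin{lem}\label{lem:constant}
Let $a$ be an $n\times m$ matrix over $R\otimes_ZC$ with $J(a)=C$. Then there are a column $y\in R^m$ and a row $w$ over $R\otimes_ZC$ such that $way=1$.
\end{lem}
\begin{proof}
Let $s^*$ be the column with entries $s_1^*,\dots,s_m^*$. The $j$-th column of $a$ is $(as^*)s_j$, so $J(as^*)=C$. Replacing $a$ by $as^*$, we may assume that $m=1$.

Write the entries of $a$ as $a_i=\sum_ku_k\otimes c_{i,k}$, with finitely many linearly independent $u_k\in R$. By Proposition \ref{prop:general} there are $x_k,y\in R$ with $x_ku_ly=\delta_{k,l}$. Then $x_ka_iy=c_{i,k}$. Choose $d_{i,k}\in C$ with $\sum d_{i,k}c_{i,k}=1$, and put $w_i=\sum_kx_k\otimes d_{i,k}$.
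\end{proof}

What matters in Lemma \ref{lem:constant} is that $y$ is constant, that is, has its entries in $R$.

\begin{lem}\label{lem:content}
The content of an idempotent matrix $e$ over $R\otimes_ZC$ is generated by an idempotent of $C$. In particular, $J(e)=C$ in each of the following cases:
\begin{enumerate}[i)]
\item $C$ is a polynomial ring over $Z$ and $e\neq0$;
\item $C=Z^X$ for a finite simplicial set $X$, and $e$ is nonzero on every simplex of $X$;
\item $C=C'[\tau]$ and the value of $e$ at $\tau=0$ has content $C'$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $e=e^2$, we have $J(e)=J(e)^2$. A finitely generated idempotent ideal of a commutative ring is generated by an idempotent. The only nonzero idempotent of a polynomial ring over a field is $1$, which gives i) and ii). Every idempotent of $C'[\tau]$ is constant, which gives iii).
\end{proof}

By i), a nonzero idempotent matrix over $R^{\Delta^q}$ has nonzero faces and degeneracies. This shows that $\Map(L(E),R)$ is indeed a simplicial set, and that it is a union of components of the space of all homomorphisms.

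\begin{thm}\label{thm:cancel}
Let $S=R^{\Delta^q}$.
\begin{enumerate}[i)]
\item If $N$ and $Q$ are projective $S$-modules and $N\neq0$, then $N\cong P\oplus Q$ for some $P\neq0$.
\item The map $P\mapsto[P]$ is a bijection from the set of isomorphism classes of nonzero projective $S$-modules to $K_0(S)$.
\end{enumerate}
In particular, if $R$ is $K_0$-regular, then every projective $S$-module is extended from $R$.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:content} and \ref{lem:constant}, $S$ is a direct summand of $N$. By \eqref{eq:isom}, so is $S^{m+1}$ for every $m$. Taking $m$ such that $Q$ is a summand of $S^m$, we obtain i).

For ii) we follow Cuntz's argument \cite{cuntz}, which is used in \cite{agp} for $q=0$. Let $V^*$ be the commutative semigroup of classes of nonzero projective modules. By i), every equation $x+a=b$ can be solved in $V^*$, so $V^*$ is a group. Its image in $K_0(S)$ is a subgroup containing the generators, and hence is all of $K_0(S)$. Sending the zero module to the neutral element of $V^*$ extends the identity of $V^*$ to a monoid homomorphism $V^*\sqcup\{0\}\to V^*$. This induces a left inverse $K_0(S)\to V^*$.
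\end{proof}

\section{Stability for automorphism groups of projective modules}\label{sec:stability}

\subsection{Purely infinite simple algebras}

We continue to assume that $R$ is purely infinite simple.

\begin{defn}
Let $Q$ and $N\neq0$ be projective $R$-modules. The \emph{Stiefel space} $\St(Q,N)$ has as $q$-simplices the pairs of maps
\[
y\colon Q\otimes_RR^{\Delta^q}\to N\otimes_RR^{\Delta^q},\qquad x\colon N\otimes_RR^{\Delta^q}\to Q\otimes_RR^{\Delta^q}
\]
such that $xy=1$ and $yx\neq1$.
\end{defn}

Write $N=P\oplus Q$ with $P\neq0$. For any simplex $(y,x)$, the module $\ker x$ is nonzero and has the same class as $P\otimes_RR^{\Delta^q}$. By Theorem \ref{thm:cancel} the two modules are isomorphic. Hence $G(N)$ acts transitively in each degree, and
\begin{equation}\label{eq:homog}
\St(Q,N)\cong G(P\oplus Q)/G(P).
\end{equation}

\begin{prop}\label{prop:stiefel}
For every $N\neq0$, the space $\St(R,N)$ is contractible.
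\end{prop}
\begin{proof}
By \eqref{eq:homog} it is a nonempty Kan complex. So it suffices to show that every map to it from a nonempty finite simplicial set $X$ is homotopic to a constant map. Put $S=R\otimes_ZZ^X$. Such a map is a pair consisting of an element $y\in N\otimes_RS$ and a linear form $x$ on $N\otimes_RS$, such that $xy=1$ and $e=1-yx$ is nonzero on every simplex.

Regard $N$ as a summand of $R^m$, and $e$ as an idempotent matrix over $S$. By Lemmas \ref{lem:content} and \ref{lem:constant}, there are a constant $y_0\in R^m$ and a row $w$ over $S$ with $wey_0=1$. Replace $y_0$ by its projection to $N$, and $w$ by $we$. Then
\[
wy=0,\qquad wy_0=1.
\]
Let $x_0$ be the value of $w$ at some vertex of $X$. It is a constant form with $x_0y_0=1$. Put $x'=x-(xy_0)w$, so that $x'y=1$ and $x'y_0=0$. Consider the following pairs over $S[\tau]$:
\begin{gather*}
\bigl(y,\ (1-\tau)x+\tau x'\bigr),\qquad \bigl(y+\tau y_0,\ x'\bigr),\qquad \bigl(y+y_0,\ (1-\tau)x'+\tau w\bigr),\\
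\bigl((1-\tau)y+y_0,\ w\bigr),\qquad \bigl(y_0,\ (1-\tau)w+\tau x_0\bigr).
\end{gather*}
In each pair the form takes the value $1$ on the element, and each pair begins where the previous one ends. By Lemma \ref{lem:content} iii), applied successively, the complementary idempotent of each pair has content $Z^X[\tau]$. It is therefore nonzero on every simplex of $X\times\Delta^1$. We have thus joined $(y,x)$ to the constant map $(y_0,x_0)$ by five homotopies in $\St(R,N)$.
\end{proof}

\begin{thm}\label{thm:stability}
Let $R$ be purely infinite simple, and let $P\neq0$ and $Q$ be projective $R$-modules. Then $G(P)\to G(P\oplus Q)$ is a weak equivalence. In particular, all Stiefel spaces are contractible, and $GL_1(R^\Delta)\to GL(R^\Delta)$ is a weak equivalence.
\end{thm}
\begin{proof}
For $Q=R$ this follows from \eqref{eq:homog} and Proposition \ref{prop:stiefel}. By induction it holds for free $Q$. In general, choose $Q'$ with $Q\oplus Q'$ free. In the sequence
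\[
G(P)\to G(P\oplus Q)\to G(P\oplus Q\oplus Q')\to G(P\oplus Q\oplus Q'\oplus Q)
\]
both composites of two consecutive maps are weak equivalences. Hence all three maps are weak equivalences. The last two assertions follow from \eqref{eq:homog} and by passing to the colimit, respectively.
\end{proof}

The following consequence will take care of infinite emitters.

\begin{coro}\label{coro:infinite}
Let $N,Q_1,Q_2,\dots$ be nonzero projective $R$-modules. Consider the simplicial set of all sequences of maps $y_i\colon Q_i\to N$ and $x_i\colon N\to Q_i$, defined over $R^\Delta$, with $x_iy_i=1$ and $x_iy_j=0$ for $i\neq j$. It is a contractible Kan complex.
\end{coro}
\begin{proof}
For such a sequence we have $\sum_{i\leq n}y_ix_i\neq1$, because $Q_{n+1}\neq0$. So the simplicial set is the inverse limit of the spaces $\St(Q_1\oplus\dots\oplus Q_n,N)$. These are contractible homogeneous spaces of $G(N)$, and the transition maps are equivariant. The transition maps are therefore trivial Kan fibrations, and the assertion follows.
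\end{proof}

\subsection{Ultramatricial algebras of primitive graphs}

Let $F$ be a finite graph, other than a single loop, such that some power of its adjacency matrix has only positive entries. We call such a graph \emph{primitive}. Give $L(F)$ the $\Z$-grading in which edges have degree one. Then $L(F)_0$ is an increasing union of finite products of matrix algebras over $\ell$, with inclusion matrices $A_F$ \cite[Section 2.1]{aas}.

By the Quillen--Suslin theorem \cite{lam}, applied to each term of this union, every projective module over $L(F)_0^{\Delta^q}$ is extended from $L(F)_0$ and is determined by its class in $K_0$. In particular $L(F)_0$ is $K_0$-regular.

\begin{prop}\label{prop:ultra}
Let $F$ be primitive, and let $P\neq0$ and $Q$ be projective $L(F)_0$-modules. Then $G(P)\to G(P\oplus Q)$ is a weak equivalence.
\end{prop}
\begin{proof}
We first check that $U=GL_{m+1}(\ell^\Delta)/GL_m(\ell^\Delta)$ is $(m-1)$-connected. By the Quillen--Suslin theorem, $U$ consists of all pairs of a column $y$ and a row $x$ with $xy=1$. A map $\partial\Delta^{n+1}\to U$ is such a pair over the ring
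\[
\ell^{\partial\Delta^{n+1}}=\ell^{\Delta^{n+1}}/(t_0\cdots t_{n+1}),
\]
which is noetherian of dimension $n$. If $m+1\geq n+2$, Bass' stable range theorem \cite[Chapter V]{bass} says that a product of elementary matrices takes $y$ to the first basis vector. Elementary matrices are polynomially homotopic to the identity, so we may assume that $y$ is that vector. A linear homotopy then takes $x$ to the first coordinate form. This proves the claim.

The modules $P$ and $Q$ are defined over some term of the union. Hence $G(P)\to G(P\oplus Q)$ is a sequential colimit of block inclusions
\[
\prod_{w\in F^0}GL_{p_{k,w}}(\ell^\Delta)\longrightarrow\prod_{w\in F^0}GL_{p_{k,w}+q_{k,w}}(\ell^\Delta),
\]
where the rank vectors satisfy $p_{k+1}=p_kA_F$. Since $P\neq0$ and all entries of $A_F^k$ tend to infinity, so do all the $p_{k,w}$. By the claim, the connectivity of these maps tends to infinity.
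\end{proof}

\begin{coro}\label{coro:components}
Let $R$ be either a $K_0$-regular purely infinite simple algebra or the algebra $L(F)_0$ of a primitive graph. For every projective $R$-module $P\neq0$, the map $c_P\colon BG(P)\to\bK(R)_{[P]}$ is a weak equivalence.
\end{coro}
\begin{proof}
By Theorem \ref{thm:stability} or Proposition \ref{prop:ultra}, the map $G(R^m)\to GL(R^\Delta)$ is a weak equivalence for $m\geq1$. So $c_{R^m}$ is a weak equivalence by \eqref{eq:kv}. Choose $Q$ with $P\oplus Q\cong R^m$. The translate of $c_P$ by $[Q]$ is homotopic to the composite of the weak equivalence $BG(P)\to BG(R^m)$ with $c_{R^m}$.
\end{proof}

\section{Spaces of homomorphisms}\label{sec:main}

\subsection{The homotopy type}

\begin{thm}\label{thm:main}
Let $E$ be a countable graph with finitely many vertices, and let $R$ be a $K_0$-regular purely infinite simple algebra. Then $\Map(L(E),R)$ is a Kan complex, weakly equivalent to the homotopy fibre over $(0,[R])$ of
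\[
M_E\colon \bK(R)^{E^0}\longrightarrow \bK(R)^{\reg(E)}\times \bK(R).
\]
\end{thm}
\begin{proof}
We abbreviate $\bK=\bK(R)$. A $q$-simplex of $\Map(L(E),R)$ is given by data (H1)--(H3) over $S=R^{\Delta^q}$ with all $p_v\neq0$. By $K_0$-regularity it determines a vector $\kappa=([p_vS])_v\in K_0(R)^{E^0}$, which is unchanged by faces and degeneracies. By (H1) and (H2), $\kappa$ belongs to
\[
\Lambda=\{\kappa\in K_0(R)^{E^0}: M_E\kappa=(0,[R])\}.
\]
Thus $\Map(L(E),R)=\coprod_{\kappa\in\Lambda}\Map_\kappa$.

We first present $\Map_\kappa$ as a quotient by a free action. Fix $\kappa\in\Lambda$. By Theorem \ref{thm:cancel} there are nonzero projective $R$-modules $P_v$ of class $\kappa_v$. For regular $v$ put $N_v=\bigoplus_{s(e)=v}P_{r(e)}$. Define
\[
G=\prod_{v\in E^0}G(P_v),\qquad T_0=\Iso\Bigl(\bigoplus_vP_v,R\Bigr)\times\prod_{v\in\reg(E)}\Iso(N_v,P_v).
\]
Since $\kappa\in\Lambda$, Theorem \ref{thm:cancel} shows that $T_0$ has a vertex. So $T_0$ is isomorphic, as a simplicial set, to a product of simplicial groups. For each infinite emitter $v$, let $T_v$ be the simplicial set of Corollary \ref{coro:infinite}, formed with $N=P_v$ and the modules $P_{r(e)}$ for $e\in s^{-1}(v)$. Let $T$ be the product of $T_0$ and these $T_v$. It is a Kan complex, and the projection $T\to T_0$ is a weak equivalence.

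The group $G$ acts on $T$ and $T_0$ by transport of structure, and the projection is equivariant. The action is free, because it is free on the first factor of $T_0$. A $q$-simplex of $T$ includes an isomorphism $u\colon\bigoplus_vP_v\otimes_RS\to S$. Conjugation by $u$ turns the projections onto the summands into idempotents $p_v\in\End_S(S)=S$, and turns the other components of the simplex into data (H2) and (H3). This defines a $G$-invariant map $T\to\Map_\kappa$.

A preimage of a given simplex of $\Map_\kappa$ is the same thing as a choice of isomorphisms $P_v\otimes_RS\cong p_vS$. These exist by Theorem \ref{thm:cancel}, and any two choices differ by an element of $G$. Hence $\Map_\kappa=T/G$ is a Kan complex, and
\begin{equation}\label{eq:quot}
\Map_\kappa\simeq T_{hG}\simeq(T_0)_{hG}.
\end{equation}

Next we write \eqref{eq:quot} as a homotopy pullback. Use a vertex of $T_0$ to identify $\bigoplus_vP_v$ with $R$ and each $N_v$ with $P_v$. Put $H=\prod_{v\in\reg(E)}G(P_v)$. The actions of $G$ on the modules $N_v$, on the modules $P_v$ and on $\bigoplus_vP_v$ give homomorphisms
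\[
\alpha\colon G\to H,\qquad\beta\colon G\to H,\qquad\gamma\colon G\to G(R),
\]
respectively. Now $T_0=G(R)\times H$, with the action $(u,f)\cdot g=(u\gamma(g),\beta(g)^{-1}f\alpha(g))$. Let $\Gamma=H\times H\times G(R)$, and let $\Gamma'$ be the subgroup of elements $(h,h,1)$. The map $(h,h',u)\mapsto(u,h'^{-1}h)$ identifies $\Gamma'\backslash\Gamma$ with $T_0$, and under this identification $G$ acts through $(\alpha,\beta,\gamma)$. By \eqref{eq:borel}, $\Map_\kappa$ is the homotopy pullback of
\begin{equation}\label{eq:pb1}
BG\xrightarrow{\ (B\alpha,B\beta,B\gamma)\ }BH\times BH\times BG(R)\xleftarrow{\ (\mathrm{id},\mathrm{id},*)\ }BH.
\end{equation}

Finally we pass to $K$-theory. By Corollary \ref{coro:components}, each of the three spaces in \eqref{eq:pb1} is weakly equivalent to a component of a power of $\bK$. The maps $c_P$ are compatible with isomorphisms and direct sums. Therefore $B\alpha$, $B\beta$ and $B\gamma$ correspond, up to homotopy, to the integer matrices $A_E$, $I$ and $\mathbf 1=(1\ \cdots\ 1)$. The weak homotopy type of a homotopy pullback depends only on the homotopy classes of its two maps. So $\Map_\kappa$ is weakly equivalent to the part over the component $\kappa$ of the homotopy pullback of
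\begin{equation}\label{eq:pb2}
\bK^{E^0}\xrightarrow{\ (A_E,I,\mathbf 1)\ }\bK^{\reg(E)}\times\bK^{\reg(E)}\times\bK\xleftarrow{\ (\mathrm{id},\mathrm{id},[R])\ }\bK^{\reg(E)}.
\end{equation}
Over the components of $\bK^{E^0}$ outside $\Lambda$, this homotopy pullback is empty. Hence $\Map(L(E),R)$ is weakly equivalent to the whole homotopy pullback of \eqref{eq:pb2}. Applying the self-equivalence $(x,y,z)\mapsto(x-y,y,z)$ of the middle term identifies it with the homotopy fibre of $M_E$ over $(0,[R])$.
\end{proof}

\subsection{Homotopy groups}

Let $d_1,\dots,d_\rho$ be the nonzero entries of the Smith normal form of $M_E$, and put
\[
a=|E^0|-\rho,\qquad b=|\reg(E)|+1-\rho.
\]

\begin{coro}\label{coro:groups}
In the situation of Theorem \ref{thm:main}, the space $\Map(L(E),R)$ is nonempty if and only if $M_E\kappa=(0,[R])$ has a solution in $K_0(R)^{E^0}$. In that case it has the homotopy type of an infinite loop space, and
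\[
\pi_n\Map(L(E),R)\cong KH_n(R)^a\oplus KH_{n+1}(R)^b\oplus\bigoplus_{i=1}^\rho KH_{n+1}(R;\Z/d_i).
\]
This is a bijection for $n=0$, and an isomorphism of groups for $n\geq1$ and every base point.
\end{coro}
\begin{proof}
The map $M_E$ comes from a map of spectra. So its nonempty homotopy fibres are all equivalent to the infinite loop space of the fibre of that map. Invertible integer matrices induce equivalences of spectra, so we may replace $M_E$ by its Smith normal form. The fibre is then
\[
KH(R)^a\oplus(\Omega KH(R))^b\oplus\bigoplus_i\Omega(KH(R)/d_i).\qedhere
\]
\end{proof}

\begin{rmk}
For finite $E$, the class of $L(E)$ in the triangulated category $kk$ is the cone of $(I-A_E)^t\colon\ell^{\reg(E)}\to\ell^{E^0}$ \cite{cm1}. The cone $Q$ of the unit map $\ell\to L(E)$ is therefore the cone of $M_E^t$. So the group in Corollary \ref{coro:groups} is isomorphic to $kk(Q,\Omega^nR)$, which is the form taken by Dadarlat's formula.
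\end{rmk}

\begin{ex}
For $L_\infty$ we have $M_E=(1)$, so $\Map(L_\infty,R)$ is contractible. By \eqref{eq:abc} we have $KH(L_2)=0$, so $\Map(L(E),L_2)$ is contractible for every $E$. For $2\leq m<\infty$, Corollary \ref{coro:groups} and \eqref{eq:abc} give
\[
\pi_n\Map(L_m,L_m)\cong K_{n+1}(\ell;\Z/(m-1)).
\]
\end{ex}

\begin{coro}\label{coro:complex}
Let $\ell=\C$, and let $E$ be a finite graph such that $L(E)$ is purely infinite simple and $\det(I-A_E)\neq0$. Give $\Aut(C^*(E))$ the topology of pointwise norm convergence. Then $\pi_n\Map(L(E),L(E))\cong\pi_n\Aut(C^*(E))$ for all $n\geq1$.
\end{coro}
\begin{proof}
The graph has no sinks, so $a=0$ and $b=1$. The algebra $\mathcal A=C^*(E)$ is a unital Kirchberg algebra satisfying the universal coefficient theorem. It has $K_1(\mathcal A)=0$ and $K_0(\mathcal A)=\bigoplus_j\Z/e_j$, where the $e_j$ are the invariant factors of $I-A_E$.

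Dadarlat's theorem \cite{dad} says that $\pi_n\Aut(\mathcal A)\cong KK^1(C_\nu,S^n\mathcal A)$ for $n\geq1$. Here $C_\nu$ is the mapping cone of the unit map $\nu\colon\C\to\mathcal A$, and $S$ denotes suspension. The six-term exact sequence gives
\[
K_0(C_\nu)=\Z,\qquad K_1(C_\nu)=K_0(\mathcal A)/\Z[1]=\operatorname{coker}M_E^t=\bigoplus_i\Z/d_i.
\]
By the universal coefficient theorem, these groups determine $C_\nu$ up to $KK$-equivalence. Hence
\[
\pi_n\Aut(\mathcal A)\cong K^{\mathrm{top}}_{n+1}(\mathcal A)\oplus\bigoplus_iK^{\mathrm{top}}_{n+1}(\mathcal A;\Z/d_i).
\]

The topological $K$-theory spectrum of $\mathcal A$ is $\bigoplus_jKU/e_j$. By \eqref{eq:abc}, $KH(L(E))\simeq\bigoplus_jK(\C)/e_j$. Suslin's theorem \cite{suslin} says that $K(\C)/e\to KU/e$ is an isomorphism on homotopy groups in degrees $\geq0$, for every $e\geq 1$. So the two spectra have the same homotopy groups in degrees $\geq1$, both integrally and with finite coefficients. Corollary \ref{coro:groups} now gives the result.
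\end{proof}

\subsection{Graded homomorphisms}

Let $E$ be a finite graph and $F$ a primitive graph. Write $\Map^{\gr}(L(E),L(F))$ for the simplicial set of graded homomorphisms $L(E)\to L(F)^\Delta$ which send no vertex to zero. The variables $t_i$ have degree zero.

The algebra $L(F)$ is strongly graded \cite[Theorem 3.15]{hazrat}. By Dade's theorem \cite[Theorem 2.8]{dade}, taking the part of degree zero identifies graded projective $L(F)^{\Delta^q}$-modules with projective $L(F)_0^{\Delta^q}$-modules. The shift $P\mapsto P(-1)$, where $P(-1)_i=P_{i-1}$, corresponds to tensoring with the bimodule $L(F)_{-1}$. It induces a self-equivalence $\sigma$ of $\bK(L(F)_0)$. The next theorem extends to all homotopy groups the description of graded homotopy classes in \cite{arn}.

\begin{thm}\label{thm:graded}
Let $E$ be finite and $F$ primitive. Consider the homotopy fibre over $(0,[L(F)_0])$ of
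\[
\begin{pmatrix}\sigma A_E-I\\ 1\ \cdots\ 1\end{pmatrix}\colon\bK(L(F)_0)^{E^0}\longrightarrow\bK(L(F)_0)^{\reg(E)}\times\bK(L(F)_0).
\]
Then $\Map^{\gr}(L(E),L(F))$ is a Kan complex, weakly equivalent to the part of this fibre which lies over vectors of classes of nonzero projective modules.
\end{thm}
\begin{proof}
A graded homomorphism $L(E)\to S$ consists of idempotents $p_v$ of degree zero as in (H1), together with graded isomorphisms $\bigoplus_{s(e)=v}p_{r(e)}S(-1)\to p_vS$ for regular $v$. We repeat the proof of Theorem \ref{thm:main} with graded modules. Now $N_v=\bigoplus_{s(e)=v}P_{r(e)}(-1)$, we have $T=T_0$, and $\Lambda$ consists of those solutions whose entries are classes of nonzero projective modules.

Theorem \ref{thm:cancel} is replaced by the cancellation property stated before Proposition \ref{prop:ultra}, and Corollary \ref{coro:components} applies to $L(F)_0$. The maps $c_P$ are natural for tensoring with $L(F)_{-1}$, so $B\alpha$ now corresponds to $\sigma A_E$. The rest of the argument is unchanged.
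\end{proof}

Graded homotopy equivalence is coarser than graded isomorphism, as one sees by comparing \cite{arn} with the theorem of Bilich and Dor-On \cite{bd}. We end by showing that automorphisms and endomorphisms of a single algebra already behave differently.

\begin{ex}\label{ex:aut}
Let $2\leq m<\infty$, and suppose that $\ell$ contains an element $\lambda\neq0,1$. Put $\lambda_{1,1}=\lambda$, $\lambda_{1,2}=\lambda^{-1}$, and $\lambda_{i,j}=1$ otherwise. Let $e_1,\dots,e_m$ be the edges of $L_m$, and set
\[
z=\sum_{i,j}\lambda_{i,j}e_ie_je_j^*e_i^*\in M_{m^2}(\ell)\subset(L_m)_0.
\]
The rule $e_i\mapsto ze_i$, $e_i^*\mapsto e_i^*z^{-1}$ defines a graded endomorphism $\phi_z$. It fixes the idempotents $e_ie_je_j^*e_i^*$, so it is an automorphism with inverse $\phi_{z^{-1}}$. Since $\det z=1$, the matrix $z$ is a product of elementary matrices. Hence $\phi_z$ is homotopic to the identity through graded endomorphisms.

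The part of degree one of $L_m/[L_m,L_m]$ has the classes of $e_1,\dots,e_m$ as a basis \cite{ac}. Modulo commutators,
\[
\phi_z(e_i)=\sum_j\lambda_{i,j}e_ie_je_j^*\equiv\sum_j\lambda_{i,j}e_j^*e_ie_j=\lambda_{i,i}e_i.
\]
So $\phi_z$ acts on this space with determinant $\lambda$. A graded $\ell[\tau]$-linear automorphism of $L_m[\tau]$ acts by a matrix in $GL_m(\ell[\tau])$, whose determinant is constant. Therefore $\phi_z$ is not homotopic to the identity through graded automorphisms.
\end{ex}

\end{document}
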